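\documentclass[12pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\F{{\mathbb F}}
\def\KK{\overline{K}}
\def\O{{\mathcal O}}
\def\X{{\mathcal X}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Vojta's inequality along orbits]
{Vojta's inequality along orbits of self-rational maps over global fields}
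\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a separable dominant rational self-map of a smooth projective variety $X$ over a global field of any characteristic. We prove that Vojta's inequality
\[
\sum_{v\in S}\lambda_{D,v}(f^{n}(x))+h_{K_{V}}(f^{n}(x))\leq \e\, h_{H}(f^{n}(x))
\]
holds for all $n$ outside a set of density zero. Here $V$ is any smooth birational model of $X$ and $D$ is any simple normal crossing divisor on $V$. We assume that
(1) the orbit of $x$ is Zariski dense;
(2) its arithmetic degree $\alpha_{f}(x)$ is greater than one;
(3) either $f$ is a morphism, or $\alpha_{f}(x)$ equals the first dynamical degree of $f$.
In positive characteristic Vojta's conjecture is false, and neither the separability nor the exceptional set can be removed. As an application, we bound generalized greatest common divisors and local heights along orbits with no condition on the higher dynamical degrees.
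\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a global field, $X$ a smooth projective variety over $K$, and $f\colon X\dashrightarrow X$ a dominant rational map. A proper closed subscheme $Y\subset X$ has local heights $\lambda_{Y,v}$ and a global height $h_{Y}$ \cite{Sil87}. In codimension at least two, $h_{Y}$ generalizes the size of a greatest common divisor. For instance, if $Y=\{(0,0)\}\subset\P^{1}\times\P^{1}$ and $a,b\in\F_{p}[t]$ are non-zero, then $h_{Y}(a,b)=\deg\gcd(a,b)$.

Fix an ample height $h_{H}$, a finite set of places $S$, and a point $x$ with Zariski dense orbit. The dynamical gcd problem and the dynamical Lang--Siegel problem ask, respectively, when
\begin{equation}\label{eq:problems}
\frac{h_{Y}(f^{n}(x))}{h_{H}(f^{n}(x))}\longrightarrow0
\qquad\text{and}\qquad
\frac{\sum_{v\in S}\lambda_{Y,v}(f^{n}(x))}{h_{H}(f^{n}(x))}\longrightarrow0 .
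\end{equation}
Over number fields, Matsuzawa \cite[Theorem 1.5]{Mat25} proved the first limit for generic orbits and suitable $Y$ of codimension $c$, when the $c$-th root of the $c$-th dynamical degree is smaller than the arithmetic degree of $x$. No endomorphism of $\P^{N}$ satisfies this condition.

Both problems are governed by Vojta's conjecture \cite{Voj87}. For a simple normal crossing divisor $D$ and an ample divisor $A$ on a smooth projective variety $V$ over a number field, it asserts that
\begin{equation}\label{eq:vojta}
\sum_{v\in S}\lambda_{D,v}+h_{K_{V}}\leq\e h_{A}+O(1)
\end{equation}
on the rational points outside a proper closed subset. Its consequences for \eqref{eq:problems} were worked out in \cite{Yas15,Hu20,Mat20,Mat23}. Two proofs of the conjecture were announced in December 2026 (see \cite[section 1]{Lev26}).

This route is closed in positive characteristic, where \eqref{eq:vojta} is false. Roth's theorem fails there \cite{Mah49}, and so does the gcd bound of Bugeaud--Corvaja--Zannier \cite{BCZ03}, by \cite{Sil04}. The inequality even fails infinitely often along orbits of separable polynomials (Example \ref{ex:additive}).

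In this paper we show that, in every characteristic and every dimension, \eqref{eq:vojta} nevertheless holds at almost all points of an orbit. The proof uses no theorem of Diophantine approximation. We first fix some terminology.

\begin{definition}[Orbits and degrees]
Let $I_{f}$ be the indeterminacy locus of $f$, and let $X_{f}(K)$ be the set of $x\in X(K)$ such that $f^{n}(x)\notin I_{f}$ for every $n\geq0$. Put $\deg_{1}(f^{n})=((f^{n})^{*}H\cdot H^{\dim X-1})$. The first dynamical degree of $f$ and the arithmetic degree of $x\in X_{f}(K)$ are
\[
d_{1}(f)=\lim_{n\to\infty}\deg_{1}(f^{n})^{1/n},\qquad
\alpha_{f}(x)=\lim_{n\to\infty}\max\{1,h_{H}(f^{n}(x))\}^{1/n}.
\]
The first limit exists in any characteristic \cite{Da20}. Any assumption on $\alpha_{f}(x)$ includes the existence of the second.
\end{definition}

\begin{definition}[Density]
The upper density of $\mathcal N\subset\Z_{\geq0}$ is $\limsup_{t\to\infty}\#(\mathcal N\cap[0,t])/t$. A statement holds for \emph{almost all} $n$ if the set of $n$ for which it is false or undefined has upper density zero.
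\end{definition}

A dominant rational map is called separable if it is generically smooth. This is automatic in characteristic zero.

\begin{theorem}[Main theorem]\label{thm:main}
Let $X$ be a smooth projective variety over a global field $K$, and let $f\colon X\dashrightarrow X$ be a separable dominant rational map. Let $x\in X_{f}(K)$, and suppose that
\begin{itemize}
\item the orbit of $x$ is Zariski dense;
\item $\alpha_{f}(x)>1$;
\item $f$ is a morphism, or $\alpha_{f}(x)=d_{1}(f)$.
\end{itemize}
Let $\phi\colon X\dashrightarrow V$ be a separable dominant rational map to a smooth projective variety, $D$ a simple normal crossing divisor on $V$, and $S$ a finite set of places of $K$. Then for every $\e>0$ we have
\[
\sum_{v\in S}\lambda_{D,v}\big(\phi(f^{n}(x))\big)+h_{K_{V}}\big(\phi(f^{n}(x))\big)\leq\e\,h_{H}(f^{n}(x))
\]
for almost all $n$.
\end{theorem}

If $\phi$ is birational, then $h_{H}\leq C\,h_{A}\circ\phi+O(1)$ on a dense open set, so this is exactly \eqref{eq:vojta} on $V$. To apply the theorem to \eqref{eq:problems}, we measure how singular the preimages of $Y$ become.

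\begin{definition}[Multiplicity of preimages]
For a divisor $E$ over a smooth variety $V$, let $A_{V}(E)$ be its log discrepancy. Thus $A_{V}(E)-1$ is the order along $E$ of the Jacobian of a birational morphism $V_{1}\to V$, where $V_{1}$ is normal and contains $E$ as a prime divisor. Let $p_{k}\colon\Gamma_{f^{k}}\to X$ be the second projection of the graph of $f^{k}$. For a proper closed subscheme $Y\subset X$, we set
\[
\mu_{k}(Y)=\sup_{E}\frac{\ord_{E}p_{k}^{-1}(Y)}{A_{X}(E)},\qquad
\mu(f;Y)=\liminf_{k\to\infty}\mu_{k}(Y)^{1/k},
\]
where $E$ runs over the divisors over $X$.
\end{definition}

\begin{theorem}\label{thm:gcd}
Let $X,f,x$ be as in Theorem \ref{thm:main}. Let $Y\subset X$ be a proper closed subscheme with $\mu(f;Y)<\alpha_{f}(x)$, and let $\e>0$.
\begin{enumerate}
\item For every finite set of places $S$, we have $\sum_{v\in S}\lambda_{Y,v}(f^{n}(x))\leq\e\,h_{H}(f^{n}(x))$ for almost all $n$.
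\item If no iterate $f^{k}$, $k\geq0$, maps a prime divisor of $X$ into $Y$, then $h_{Y}(f^{n}(x))\leq\e\,h_{H}(f^{n}(x))$ for almost all $n$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:mult}
Suppose that all iterates of $f$ are finite morphisms over a neighborhood of $Y$, as in \cite{Mat25}. This is always so if $f$ is a morphism. Then the extra condition in (2) just says that $Y$ has codimension at least two. Also, $\mu_{k}(Y)$ is the reciprocal of the log canonical threshold of $f^{-k}(Y)$. It is therefore at most the largest order of the ideal of $f^{-k}(Y)$ at a point (in positive characteristic, compare with the $F$-pure threshold \cite{TW04}). In particular $\mu(f;Y)\leq1$ if the iterates are \'etale over $Y$. Conditions of the type $\mu(f;Y)<\alpha_{f}(x)$ were introduced in \cite{Mat20,Mat23}, and we follow those papers in deducing Theorem \ref{thm:gcd} from Vojta's inequality.
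\end{remark}

\begin{remark}
Over number fields, Theorem \ref{thm:main} is also a consequence of the announced proofs of Vojta's conjecture. For a generic orbit, those give the inequality for all large $n$, which our method does not. In that case we only offer an independent proof of a weaker statement.

In positive characteristic, we know of no earlier result of this kind for general maps in higher dimension. There the exceptional sets in both theorems can be infinite, and Theorem \ref{thm:main} fails for inseparable $f$ (Examples \ref{ex:additive} and \ref{ex:frobenius}).
\end{remark}

\begin{remark}
The closest earlier unconditional results concern local heights over number fields. Matsuzawa \cite[Theorem 1.9]{Mat24} proved the second limit in \eqref{eq:problems} outside a set of Banach density zero for morphisms, under a multiplicity condition, when $Y$ contains no positive dimensional periodic subvariety. Huang--Xie \cite[Theorem 1.3]{HX26} bound the length of runs of consecutive integral points in orbits on $\P^{2}$.
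\end{remark}

\begin{remark}
The hypotheses of Theorem \ref{thm:main} hold for every Zariski dense orbit of a separable endomorphism of $\P^{N}$ of degree at least two. Over number fields, the Kawaguchi--Silverman conjecture \cite{KS16} predicts that they hold for every Zariski dense orbit as soon as $d_{1}(f)>1$.
\end{remark}

Let us explain the proof when $D=0$. Suppose that the inequality fails on a set of positive upper density. We consider blocks $f^{n}(x),\dots,f^{n+m}(x)$ with a common pattern of failures, and a model $W$ of $X$ on which $\phi\circ f^{k}$ is a morphism for all $k\leq m$. As $n\to\infty$, normalized heights converge to a linear form $\xi$ on $N^{1}(W)$ which is non-negative on effective classes.

Let $W_{j}$ be the model that resolves only the iterates up to $f^{j}$. By maximizing the volume of a class on $W_{j}$ against its value under $\xi$, we obtain a form $\zeta_{j}$. It is close to $\xi$ on $W_{j}$, and it ignores divisors that are exceptional over $W_{j}$. For $\zeta_{j}$, the ramification formula bounds the canonical class at a later time $k$ by the heights up to time $j$. These are negligible when $k-j$ is large. On the other hand, the logarithm of the maximal volume increases with $j$, and its total increase is $o(m)$. So it is nearly constant on most intervals $[j,k]$ of fixed length, and this forces $\zeta_{j}$ to be close to $\xi$ on $W_{k}$ as well. To treat $D$, we turn the local heights into a generalized gcd on $X\times\P^{1}$.

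Several ingredients come from elsewhere. The volume estimate in Lemma \ref{lem:volume} is a scale invariant form of one of Boucksom--Favre--Jonsson \cite{BFJ09}. Maximizing the volume against a curve class is due to Lehmann--Xiao \cite{LX19}. Ben Yaacov--Hrushovski \cite{BH22} view limits of heights as movable curve classes and study them through the derivative of the volume. The pigeonhole step resembles Tao's entropy decrement argument \cite{Tao16}. A related gain from imposing many conditions of codimension two appears in \cite[Proposition 3.1]{Lev26}.

\medskip
\noindent
{\bf Convention.}
\begin{itemize}
\item A global field is a number field or the function field of a curve over a finite field. Varieties are geometrically integral. The data in the theorems are defined over $K$. Divisors over a variety, numerical classes, and auxiliary models are taken over $\KK$.
\item We use the basic properties of heights associated with subschemes \cite{Sil87}. They are functorial and bounded below, and $\lambda_{Y\cap Y',v}=\min\{\lambda_{Y,v},\lambda_{Y',v}\}+O(1)$. The height of a big divisor is bounded below on a dense open set.
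\item We take $H$ very ample and $h_{H}\geq1$.
\item $N^{1}(W)$ is the space of $\R$-Cartier divisors modulo numerical equivalence. For classes, $P\leq P'$ means that $P'-P$ is pseudo-effective. We often omit pull-backs by birational morphisms.
\end{itemize}

\section{Upper bound of canonical classes and proofs of the main theorems}

Throughout this section, $X,f,x,\phi,V,S$ are as in Theorem \ref{thm:main}. We write
\[
x_{n}=f^{n}(x),\qquad h_{n}=h_{H}(x_{n}),\qquad\alpha=\alpha_{f}(x).
\]
Since we cannot resolve singularities in positive characteristic, we prove the inequality in the following form, which allows singular models.

\begin{theorem}\label{thm:general}
Let $V'\to V$ be a birational morphism from a projective variety over $K$, and let $\phi'\colon X\dashrightarrow V'$ be the lift of $\phi$. Let $Y_{1},Y_{2}\subset V'$ be proper closed subschemes and $c_{1},c_{2}\in\Q_{\geq0}$. Suppose that every divisor $E$ over $V$ satisfies
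\begin{equation}\label{eq:lc}
c_{1}\ord_{E}Y_{1}\leq A_{V}(E)-1,\qquad
c_{1}\ord_{E}Y_{1}+c_{2}\ord_{E}Y_{2}\leq A_{V}(E).
\end{equation}
Then for every $\e>0$ and almost all $n$, we have
\begin{equation}\label{eq:general}
h_{K_{V}}(\phi(x_{n}))+c_{1}h_{Y_{1}}(\phi'(x_{n}))+c_{2}\sum_{v\in S}\lambda_{Y_{2},v}(\phi'(x_{n}))\leq\e h_{n}.
\end{equation}
\end{theorem}

A wedge product of forms $dt/t$ and regular forms has at most a simple pole along any prime divisor. Hence $\ord_{E}D\leq A_{V}(E)$ for every simple normal crossing divisor $D$. In the same way, $A_{V}(E)\geq2$ if the center of $E$ has codimension at least two. In particular, Theorem \ref{thm:main} is the case $V'=V$, $Y_{1}=\emptyset$, $Y_{2}=D$, $c_{2}=1$.

\medskip

We begin with the part of the argument that involves no dynamics. Let $W$ be a normal projective variety of dimension $d$ over an algebraically closed field. The volume is a continuous function on $N^{1}(W)$, homogeneous of degree $d$ and non-decreasing for $\leq$. It is invariant under birational pull-back and is positive exactly on big classes. We need three facts, all valid in any characteristic (see \cite[sections 1.6 and 2.2]{Laz04} and \cite{Tak07}).
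\begin{itemize}
\item (Siu) If $Q,Q'$ are nef, then $\vol(Q-Q')\geq(Q^{d})-d(Q^{d-1}\cdot Q')$.
\item (Khovanskii--Teissier) If $Q,Q'$ are nef, then $i\mapsto(Q^{d-i}\cdot Q'^{\,i})$ is log concave.
\item (Fujita) If $P$ is big, there are nef classes $Q\leq P$ on birational models over $W$ with $(Q^{d})$ arbitrarily close to $\vol(P)$.
\end{itemize}
By the last two, a big class $P$ and a nef and big class $L$ satisfy
\begin{equation}\label{eq:KT}
\bigg(\frac{\vol(P)}{(L^{d})}\bigg)^{1/d}\leq\frac{(P\cdot L^{d-1})}{(L^{d})}.
\end{equation}
We call a linear form on $N^{1}(W)$ \emph{positive} if it is non-negative on pseudo-effective classes. A non-zero positive form is strictly positive on big classes.

\begin{lemma}\label{lem:volume}
Let $P\in N^{1}(W)$ be big. There is a non-zero positive form $\zeta$ such that
\[
\vol(P+\gamma)\geq\vol(P)\big(1+d\,\zeta(\gamma)-d\,3^{d}\zeta(\omega)^{2}\big)
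\]
for all $\gamma,\omega\in N^{1}(W)$ such that $\omega\pm\gamma$ are nef and $\zeta(\omega)<1$.
\end{lemma}

\begin{proof}
Let $Q\leq P$ be a nef and big class on a model over $W$. Define a positive form by $\zeta_{Q}(\gamma)=(Q^{d-1}\cdot\gamma)/(Q^{d})$. Note that $\zeta_{Q}(P)\geq1$.

Suppose that $\omega\pm\gamma$ are nef and $u=\zeta_{Q}(\omega)\leq1$. Log concavity gives $(Q^{d-i}\cdot\omega^{i})\leq u^{i}(Q^{d})$. Hence
\[
((Q+2\omega)^{d-1}\cdot\omega)\leq u(1+2u)^{d-1}(Q^{d})\leq(u+3^{d}u^{2})(Q^{d}).
\]
Applying Siu's inequality to $Q+\gamma=(Q+\omega+\gamma)-\omega$, we get
\begin{align*}
\vol(P+\gamma)\geq\vol(Q+\gamma)
&\geq(Q^{d})+d(Q^{d-1}\cdot(\omega+\gamma))-d((Q+2\omega)^{d-1}\cdot\omega)\\
&\geq(Q^{d})\big(1+d\,\zeta_{Q}(\gamma)-d\,3^{d}u^{2}\big).
\end{align*}

Now let $Q$ run through a sequence with $(Q^{d})\to\vol(P)$. If $A$ is ample and $P\leq cA$, then $(Q^{d-1}\cdot A)\leq c^{d-1}(A^{d})$. Since ample classes span $N^{1}(W)$, the forms $\zeta_{Q}$ are bounded. Any limit point $\zeta$ has the required properties.
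\end{proof}

\begin{proposition}\label{prop:increment}
Let $W=W_{m}\to\cdots\to W_{0}$ be birational morphisms of normal projective varieties of dimension $d$, and regard each $N^{1}(W_{j})$ as a subspace of $N^{1}(W)$. Let $\xi$ be a positive form on $N^{1}(W)$, and let $L\in N^{1}(W_{0})$ be nef and big. Then there are positive forms $\xi',\zeta_{0},\dots,\zeta_{m}$ on $N^{1}(W)$ and real numbers
\[
e_{0}\leq e_{1}\leq\cdots\leq e_{m}\leq e_{0}+\log(\xi(L)+2)
\]
with the following properties.
\begin{enumerate}
\item The form $\xi'-\xi$ is positive, and $(\xi'-\xi)(L)\leq2$.
\item We have $\zeta_{j}=\xi'$ on $N^{1}(W_{j})$.
\item If $M$ is a $\Q$-Cartier divisor on $W$ whose push-forward to $W_{j}$ is effective, then $\zeta_{j}(M)\geq0$.
\item For each $\eta\in(0,1)$ there is $\delta>0$, depending only on $d$ and $\eta$, for which the following holds. Suppose that $j\leq k$ and $e_{k}-e_{j}\leq\delta$. Let $\gamma,\omega\in N^{1}(W_{k})$ be such that $\omega$ is big and $\omega\pm\gamma$ are nef. Then
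\[
|\xi'(\gamma)-\zeta_{j}(\gamma)|\leq\eta\,\xi'(\omega).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take an ample class $A$ on $W$ so small that $(A^{d-1}\cdot L)\leq1$. We set
\[
\xi'(P)=\xi(P)+\frac{(P\cdot L^{d-1})}{(L^{d})}+(P\cdot A^{d-1}).
\]
Then (1) holds. For a big class $P$, put
\[
\Psi(P)=\frac{1}{d}\log\frac{\vol(P)}{(L^{d})}-\xi'(P).
\]
By \eqref{eq:KT} and the inequality $\log u-u\leq-1$, we have $\Psi(P)\leq-1-(P\cdot A^{d-1})$. Thus each set $\{\Psi\geq c\}$ is bounded. The volume is bounded away from zero on it, so it is compact.

Therefore $\Psi$ attains a maximum $e_{j}$ on the big classes of $N^{1}(W_{j})$, say at $P_{j}$. The sequence $e_{j}$ is non-decreasing, and
\[
e_{m}\leq-1,\qquad e_{0}\geq\Psi(L/\xi'(L))=-1-\log\xi'(L)\geq-1-\log(\xi(L)+2).
\]
Let $\zeta_{j}$ be the form that Lemma \ref{lem:volume} attaches to $P_{j}$.

Let $j\leq k$, and let $\gamma,\omega\in N^{1}(W_{k})$ with $\omega$ big and $\omega\pm\gamma$ nef. After scaling both classes, we may assume $\zeta_{j}(\omega)=1$. Then $|\zeta_{j}(\gamma)|\leq1$. We apply Lemma \ref{lem:volume} to $t\gamma$ and $|t|\omega$ and take logarithms. This gives $t_{0},C>0$, depending only on $d$, such that for $|t|\leq t_{0}$ the class $P_{j}+t\gamma$ is big and
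\[
e_{k}\geq\Psi(P_{j}+t\gamma)\geq e_{j}+t\big(\zeta_{j}(\gamma)-\xi'(\gamma)\big)-Ct^{2}.
\]
Using both signs of $t$, we obtain
\begin{equation}\label{eq:stability}
|\zeta_{j}(\gamma)-\xi'(\gamma)|\leq\frac{e_{k}-e_{j}}{t}+Ct\qquad(0<t\leq t_{0}).
\end{equation}

To get (2), take $k=j$, take $\omega$ sufficiently ample on $W_{j}$, and let $t\to0$. For (4), choose $t$ and then $\delta$ so that $\delta/t+Ct\leq\eta/2$. The case $\gamma=\omega$ of \eqref{eq:stability} gives $\xi'(\omega)\geq1/2$. So the right hand side of \eqref{eq:stability} is at most $\eta\,\xi'(\omega)$.

Finally, let $M$ be as in (3). Let $P$ be a $\Q$-Cartier divisor on $W_{j}$, let $t\in\Q_{\geq0}$, and let $q\geq1$ be sufficiently divisible. Pushing forward divisors shows that
\[
H^{0}(W,q(P-tM))\subset H^{0}(W_{j},qP)
\]
inside the function field. By continuity, $\vol(P_{j}-tM)\leq\vol(P_{j})$ for all $t\geq0$. On the other hand, Lemma \ref{lem:volume} gives
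\[
\vol(P_{j}-tM)\geq\vol(P_{j})\big(1-d\,t\,\zeta_{j}(M)-O(t^{2})\big)
\]
as $t\to0$. Hence $\zeta_{j}(M)\geq0$.
\end{proof}

Next we construct the models to which Proposition \ref{prop:increment} will be applied. We keep the notation of Theorem \ref{thm:general}. Let $\X=X\times\P^{1}$ and $d=\dim\X$. Let $z$ be the coordinate on $\P^{1}$, and let $T\subset\X$ be the divisor $z=0$. The pull-back of $H$ to $\X$ is again denoted by $H$.

Choose a birational morphism $\sigma\colon U\to\X$ from a normal projective variety such that $f\circ\pr_{1}\circ\sigma$ and $G=(\phi'\times\mathrm{id})\circ\sigma$ are morphisms, and such that
\[
D_{1}=G^{-1}(Y_{1}\times\P^{1}),\qquad D_{2}=G^{-1}(Y_{2}\times\{0\})
\]
are Cartier divisors. Let $\psi\colon U\to V$ be the induced morphism, and put
\[
\gamma=\psi^{*}K_{V}+c_{1}D_{1}+c_{2}D_{2}.
\]
We also fix the following data.
\begin{itemize}
\item An effective Cartier divisor $B$ on $U$ whose ideal is contained in the zeroth Fitting ideal of $\Omega_{U/\X}$.
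\item A divisor $H'$ on $\X$ such that $\Omega_{\X}^{d-l}(H')$ is globally generated, where $l=\dim V$.
\item A number $c>0$ such that $K_{\X}+H'+T\leq c(H+T)$.
\item An ample divisor $\omega$ on $U$ such that $\omega\pm\gamma$ and $\omega-B-c\,\sigma^{*}(H+T)$ are nef.
\end{itemize}

Given positive integers $r_{0},\dots,r_{m}$, define dominant rational maps
\[
f_{i}\colon\X\dashrightarrow\X,\ (y,z)\mapsto(f^{i}(y),z^{r_{i}}),\qquad
\Phi_{i}=\sigma^{-1}\circ f_{i}\colon\X\dashrightarrow U.
\]
Let $\Gamma_{j}\subset\X\times U^{j+1}$ be the closure of the graph of $(\Phi_{0},\dots,\Phi_{j})$, and let $W_{j}$ be its normalization. We obtain birational morphisms
\begin{equation}\label{eq:tower}
W=W_{m}\longrightarrow\cdots\longrightarrow W_{0}\longrightarrow\X.
\end{equation}
Put $\gamma_{k}=\Phi_{k}^{*}\gamma$ and $\omega_{k}=\Phi_{k}^{*}\omega$. These classes lie in $N^{1}(W_{k})$. The class $\omega_{k}$ is big, and $\omega_{k}\pm\gamma_{k}$ are nef.

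The next proposition is the geometric form of Vojta's inequality. The point is that its right hand side does not depend on $k$.

\begin{proposition}\label{prop:canonical}
Let $0\leq j\leq m$, and let $\zeta_{j}$ be a positive form on $N^{1}(W)$ with property (3) of Proposition \ref{prop:increment}. Then for every $k\leq m$,
\[
\zeta_{j}(\gamma_{k})\leq\sum_{i=0}^{j}\zeta_{j}(\omega_{i}).
\]
\end{proposition}

\begin{proof}
The morphism $\psi_{k}=\psi\circ\Phi_{k}\colon W\to V$ agrees with $\phi\circ f^{k}\circ\pr_{1}$ as a rational map, so it is separable. Hence there is a global section $\vartheta$ of $\Omega_{\X}^{d-l}(H')$ such that $\psi_{k}^{*}\tau\wedge\vartheta\neq0$, where $\tau$ denotes a local generator of $\Omega_{V}^{l}$.

The variety $W$ is smooth at the generic point of any prime divisor $F\subset W$. Let $\nu_{F}\geq0$ be the order of $\psi_{k}^{*}\tau\wedge\vartheta$ along $F$, as a section of $\Omega_{W}^{d}(H')$. We may also view $\tau\mapsto\psi_{k}^{*}\tau\wedge\vartheta$ as a rational section of the line bundle associated with $K_{\X}+H'-\psi_{k}^{*}K_{V}$ on $W$. Its divisor $\Delta$ is Cartier, and
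\begin{equation}\label{eq:delta}
\ord_{F}\Delta=\nu_{F}-(A_{\X}(F)-1).
\end{equation}
We bound the two terms separately.

\begin{claim}\label{claim:ramification}
For every prime divisor $F\subset W$, we have
\[
\ord_{F}\Phi_{k}^{*}(c_{1}D_{1}+c_{2}D_{2})\leq\nu_{F}+\ord_{F}T.
\]
\end{claim}

\begin{claim}\label{claim:discrepancy}
For every prime divisor $F\subset W_{j}$, we have
\[
A_{\X}(F)-1\leq\sum_{i=0}^{j}\ord_{F}\Phi_{i}^{*}B.
\]
\end{claim}

Granting the claims, \eqref{eq:delta} shows that the $\Q$-Cartier divisor
\[
M=\Delta-\Phi_{k}^{*}(c_{1}D_{1}+c_{2}D_{2})+T+\sum_{i=0}^{j}\Phi_{i}^{*}B
\]
has effective push-forward to $W_{j}$. So $\zeta_{j}(M)\geq0$. Since $\Phi_{0}^{*}\sigma^{*}(H+T)=H+r_{0}T\geq H+T$, the choice of $\omega$ gives
\[
M+\gamma_{k}\equiv K_{\X}+H'+T+\sum_{i=0}^{j}\Phi_{i}^{*}B\leq\sum_{i=0}^{j}\omega_{i}.
\]
The desired inequality follows.

\begin{proof}[Proof of Claim \ref{claim:ramification}]
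If $F$ dominates $V$, the left hand side is zero. Otherwise the restriction of $\ord_{F}$ to $\KK(V)$ is non-trivial. By Abhyankar's inequality it is divisorial, say equal to $b\ord_{E}$ with $b\in\Z_{\geq1}$.

On a normal model of $V$ containing $E$, both the model and $E$ are smooth at the generic point of $E$. There we can write $\tau=t^{A_{V}(E)}\frac{dt}{t}\wedge\tau'$, where $t$ is a local equation of $E$ and $\tau'$ is regular. The pull-back of $dt/t$ has at most a simple pole along $F$. Hence
\[
\nu_{F}\geq bA_{V}(E)-1\geq b(A_{V}(E)-1).
\]
By the definition of $D_{1}$ and $D_{2}$,
\[
\ord_{F}\Phi_{k}^{*}D_{1}=b\ord_{E}Y_{1},\qquad
\ord_{F}\Phi_{k}^{*}D_{2}=\min\{b\ord_{E}Y_{2},\ r_{k}\ord_{F}T\}.
\]
The claim now follows from the first inequality of \eqref{eq:lc} if $\ord_{F}T=0$, and from the second if $\ord_{F}T\geq1$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:discrepancy}]
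We use the theorem of Lipman--Sathaye (\cite{LS81}, \cite[Theorem 12.3.10]{HS06}) in the following case. Let $R\subset R'$ be domains of finite type over a field, with the same fraction field. Suppose that $R$ is regular, and let $R''$ be the normalization of $R'$. Let $J'$ and $J''$ be the zeroth Fitting ideals of $\Omega_{R'/R}$ and $\Omega_{R''/R}$. The theorem says that
\[
J'\cdot(R'':J'')\subset R',
\]
where the colon is taken in the fraction field. In particular, at each height one prime of $R''$, the order of $J''$ is at most the order of $J'$.

Put $\Gamma_{-1}=\X$. For $i\leq j$, let $\ell_{i}$ be the length of the pull-back of $\Omega_{\Gamma_{i}/\X}$ to the discrete valuation ring $\O_{W_{j},F}$. Over such a ring, the length of a finite module is the order of its zeroth Fitting ideal. Applying the theorem to affine charts of $W_{j}\to\Gamma_{j}\to\X$, we get $A_{\X}(F)-1\leq\ell_{j}$.

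The map $f_{i}$ is a morphism on $\Gamma_{i-1}$. This is clear for $i=0$. For $i\geq1$, its first component is $(f\circ\pr_{1}\circ\sigma)\circ\Phi_{i-1}$. Thus $\Gamma_{i}$ is a closed subscheme of the fiber product of $f_{i}\colon\Gamma_{i-1}\to\X$ and $\sigma\colon U\to\X$. It follows that $\Omega_{\Gamma_{i}/\Gamma_{i-1}}$ is a quotient of $\Phi_{i}^{*}\Omega_{U/\X}$. By the exact sequence
\[
\Omega_{\Gamma_{i-1}/\X}\otimes\O_{\Gamma_{i}}\longrightarrow\Omega_{\Gamma_{i}/\X}\longrightarrow\Omega_{\Gamma_{i}/\Gamma_{i-1}}\longrightarrow0,
\]
we have $\ell_{i}\leq\ell_{i-1}+\ord_{F}\Phi_{i}^{*}B$. Since $\ell_{-1}=0$, summing over $i$ proves the claim.
\end{proof}

This finishes the proof of Proposition \ref{prop:canonical}.
\end{proof}

We need two lemmas on the growth of $h_{n}$. Since $X$ is smooth, $f^{i}$ is given by sections of the line bundle $(f^{i})^{*}H$ which have no common zero outside $I_{f^{i}}$. This has two consequences. First,
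\begin{equation}\label{eq:functorial}
h_{H}\circ f^{i}\leq h_{(f^{i})^{*}H}+O(1)\qquad\text{outside $I_{f^{i}}$}.
\end{equation}
Second, on a model where $f^{i}$ becomes a morphism, the pull-back of $H$ by this morphism is at most the pull-back of the class $(f^{i})^{*}H\in N^{1}(X)$.

The pseudo-effective classes on $X$ of degree one form a compact set. So there is $C_{0}>0$ such that $C_{0}\deg_{1}(f^{i})H-(f^{i})^{*}H$ is ample for all $i$. We define nef and big classes $H_{i}\geq(f^{i})^{*}H$ on $X$ by
\begin{equation}\label{eq:Hi}
H_{i}=\begin{cases}
(f^{i})^{*}H&\text{if $f$ is a morphism,}\\
C_{0}\deg_{1}(f^{i})H&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:upper}
For every $\rho>0$ there is $C_{\rho}\geq1$ such that $h_{n+k}\leq C_{\rho}(\alpha e^{\rho})^{k}h_{n}$ for all $n,k\geq0$.
\end{lemma}

\begin{proof}
Note that $h_{n}\to\infty$, and that $h_{n+1}=O(h_{n})$ by \eqref{eq:functorial}.

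Suppose first that $\alpha=d_{1}(f)$. Choose $i\geq1$ with $C_{0}\deg_{1}(f^{i})<(\alpha e^{\rho})^{i}$. By \eqref{eq:functorial}, we have $h_{n+i}\leq(\alpha e^{\rho})^{i}h_{n}$ for all large $n$. This implies the assertion.

Suppose next that $f$ is a morphism. Choose divisors whose classes form a basis of $N^{1}(X)$, and let $u_{n}$ be the vector of their heights at $x_{n}$. Then $\|u_{n}\|\asymp h_{n}$ for large $n$. If $M$ is a numerically trivial divisor, then $H+qM$ is ample for all $q\in\Z$, so $h_{M}(x_{n})=o(h_{n})$. Hence
\[
u_{n+1}=\Lambda u_{n}+o(\|u_{n}\|)
\]
for a fixed matrix $\Lambda$.

Decompose vectors as $u=u^{+}+u^{-}$, according to the eigenvalues of $\Lambda$ of modulus $>\alpha$ and $\leq\alpha$. We can choose $\alpha<b_{-}<b_{+}$ with $b_{-}<\alpha e^{\rho}$, and a norm, such that
\[
\|u\|=\max\{\|u^{+}\|,\|u^{-}\|\},\qquad
\|\Lambda u^{+}\|\geq b_{+}\|u^{+}\|,\qquad
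\|\Lambda u^{-}\|\leq b_{-}\|u^{-}\|.
\]
If $\|u_{n}^{+}\|\geq\|u_{n}^{-}\|$ for one sufficiently large $n$, then the same holds at all later times, and $\|u_{n+1}\|\geq b_{-}\|u_{n}\|$ from then on. This contradicts $b_{-}>\alpha$. So $\|u_{n}\|=\|u_{n}^{-}\|$ for all large $n$. Thus $\|u_{n+1}\|\leq(b_{-}+o(1))\|u_{n}\|$, and the assertion follows.
\end{proof}

Let $\beta>1$ and $s\geq1$. We say that $n$ is \emph{$(\beta,s)$-regular} if
\[
h_{n-k}\leq\beta^{-k}h_{n}\qquad\text{for all $k$ with $s\leq k\leq n$}.
\]
The following is a version of Pliss's lemma.

\begin{lemma}\label{lem:regular}
Let $1<\beta<\alpha$ and $\kappa>0$. For all large $s$, the set of $n$ that are not $(\beta,s)$-regular has upper density at most $\kappa$.
\end{lemma}

\begin{proof}
Put $g_{n}=\log h_{n}-n\log\alpha=o(n)$ and $b=\log(\alpha/\beta)>0$. If $n$ is not regular, then $g_{n}-g_{n-k}<-bk$ for some $k$ with $s\leq k\leq n$.

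Fix an integer $t$. Take the largest non-regular $n\leq t$ and such an interval $(n-k,n]$. Then repeat with $n-k$ in place of $t$, and so on. We obtain at most $t/s$ disjoint intervals which cover all non-regular integers in $(0,t]$. Let $\ell$ be their total length. Their complement in $(0,t]$ consists of at most $t/s+1$ intervals, and we apply Lemma \ref{lem:upper} to each of these. This gives
\[
g_{t}-g_{0}\leq-b\ell+\rho t+(t/s+1)\log C_{\rho}.
\]
So the upper density in question is at most $(\rho+s^{-1}\log C_{\rho})/b$. Take $\rho=b\kappa/2$ and $s$ large.
\end{proof}

Finally, we recall the weak dynamical Mordell--Lang theorem, which holds for rational maps in any characteristic (\cite[Corollary 1.5]{BGT15}, \cite[Theorem 5.1]{Xie23}). Since the orbit is Zariski dense, it says that
\begin{equation}\label{eq:wdml}
\{n\mid x_{n}\in Z\}\text{ has density zero for every proper closed subset }Z\subset X.
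\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We may assume $S\neq\emptyset$. Fix $\theta\in K^{\times}$ with $|\theta|_{v}<1$ for all $v\in S$. There are a dense open set $X^{\circ}\subset X$ and $C_{1}>0$ such that $\phi'$ is a morphism from $X^{\circ}$ to $V'\setminus(Y_{1}\cup Y_{2})$ and
\begin{equation}\label{eq:C1}
\lambda_{Y_{2},v}(\phi'(y))\leq C_{1}h_{H}(y)\log|\theta|_{v}^{-1}\qquad(y\in X^{\circ}(K),\ v\in S).
\end{equation}
Indeed, $\lambda_{Y_{2},v}\leq h_{Y_{2}}+O(1)$, and $H$ is big on every birational model over $X$. Choose $C_{2}>0$ with $\omega\leq C_{2}\sigma^{*}(H+T)$, and put
\[
C_{3}=C_{2}\big(1+2(C_{1}+1)h(\theta)\big),
\]
where $h$ is the standard height on $\P^{1}$.

Let $\mathcal B$ be the set of $n$ such that $x_{n}\in X^{\circ}$ and \eqref{eq:general} fails. By \eqref{eq:wdml}, it suffices to show that $\mathcal B$ has density zero. Suppose that its upper density is $4\kappa>0$.

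\smallskip
\noindent\emph{Step 1: choice of parameters.}
We make the following choices, in this order.
\begin{itemize}
\item Take $\eta\in(0,1)$ with $(2C_{3}+7)\eta<\e$. Let $\delta=\delta(d,\eta)$ be as in Proposition \ref{prop:increment}(4).
\item Put $\beta=\sqrt{\alpha}$. Take $s$ so large that Lemma \ref{lem:regular} holds for $(\beta,s)$ and $\kappa$, and $2C_{3}\sum_{i\geq s}\beta^{-i}\leq\eta$.
\item Take $\rho>0$ such that $\beta'=\alpha e^{-\rho}>1$ and $2\rho s/\delta\leq\kappa/2$.
\item Take $s'\geq s$ so large that Lemma \ref{lem:regular} holds for $(\beta',s')$ and $\kappa$.
\end{itemize}
Let $\mathcal B'$ be the set of elements of $\mathcal B$ that are both $(\beta,s)$-regular and $(\beta',s')$-regular. Its upper density is at least $2\kappa$. Let $m$ be a large integer, to be fixed in Step 3.

\smallskip
\noindent\emph{Step 2: the limit of heights.}
By averaging, the set of $n$ with $\#(\mathcal B'\cap(n,n+m])\geq\kappa m$ has positive upper density. So there is a subset $I\subset\{1,\dots,m\}$ with $\#I\geq\kappa m$ such that
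\[
\mathcal N=\{n\mid n+k\in\mathcal B'\text{ for all }k\in I\}
\]
has positive upper density. By \eqref{eq:wdml}, the points $x_{n}$ with $n\in\mathcal N$ are Zariski dense in $X$. Consider the points
\[
w_{n,q}=(x_{n},\theta^{q})\in\X(K)\qquad(n\in\mathcal N,\ q\in\Z,\ h_{n}\leq q\leq2h_{n}).
\]
They are Zariski dense in $\X$, because the number of them over $x_{n}$ tends to infinity. Hence there is an ultrafilter on the set of pairs $(n,q)$ which contains, for each dense open subset of $\X$, the set of pairs with $w_{n,q}$ in that subset. All limits below are taken along this ultrafilter. In particular $n\to\infty$. Put
\[
a_{i}=\lim\frac{h_{n+i}}{h_{n}},\qquad r_{i}=\lfloor C_{1}a_{i}\rfloor+1\qquad(0\leq i\leq m).
\]
Then $a_{0}=1$, and $a_{i}\leq C_{\rho}(\alpha e^{\rho})^{i}$ by Lemma \ref{lem:upper}.

Form the tower \eqref{eq:tower} with these $r_{i}$. Since $W\to\X$ is birational, we may regard $w_{n,q}$ as a point of $W$ when taking limits. For a Cartier divisor $M$ on $W$, set
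\[
\xi(M)=\lim\frac{h_{M}(w_{n,q})}{h_{n}}.
\]
This is non-negative if $M$ is big. We have $\xi(H)=1$ and $0\leq\xi(T)\leq2h(\theta)$. As $H+T$ is big on $W$, it follows that $\xi(M)$ is always finite. If $M\equiv0$, then $H+T+iM$ is big for all $i\in\Z$, so $\xi(M)=0$. Thus $\xi$ defines a positive form on $N^{1}(W)$. By the choice of $C_{2}$ and $C_{3}$,
\begin{equation}\label{eq:xiomega}
\xi(\omega_{i})\leq C_{2}\big(a_{i}+2r_{i}h(\theta)\big)\leq C_{3}(a_{i}+1).
\end{equation}

Let $k\in I$. We have $G(\Phi_{k}(w_{n,q}))=(\phi'(x_{n+k}),\theta^{r_{k}q})$. Therefore
\[
h_{D_{2}}(\Phi_{k}(w_{n,q}))\geq\sum_{v\in S}\min\big\{\lambda_{Y_{2},v}(\phi'(x_{n+k})),\ r_{k}q\log|\theta|_{v}^{-1}\big\}-O(1).
\]
Since $r_{k}>C_{1}a_{k}$ and $q\geq h_{n}$, we have $r_{k}q\geq C_{1}h_{n+k}$ on a member of the ultrafilter. There, by \eqref{eq:C1}, each minimum equals its first entry. Hence $h_{\gamma_{k}}(w_{n,q})$ is at least the left hand side of \eqref{eq:general} at time $n+k$, up to $O(1)$. As $n+k\in\mathcal B$, we conclude that
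\begin{equation}\label{eq:bad}
\xi(\gamma_{k})\geq\e a_{k}\qquad(k\in I).
\end{equation}

\smallskip
\noindent\emph{Step 3: a time with small increment.}
Put $M_{i}=C_{2}(H_{i}+r_{i}T)$, with $H_{i}$ as in \eqref{eq:Hi}. This is a nef and big class on $\X$, and $\omega_{i}\leq M_{i}$ on $W$. If $f$ is a morphism, then $\xi(H_{i})=a_{i}$. Otherwise $\xi(H_{i})=C_{0}\deg_{1}(f^{i})$ and $d_{1}(f)=\alpha$. In both cases,
\[
\xi(M_{i})\leq C_{4}(\alpha e^{\rho})^{i},
\]
where $C_{4}$ is independent of $i$, of $m$, and of the choices made in Step 2. Define
\[
L=\eta^{-1}\sum_{i=0}^{m}(\beta')^{-i}M_{i}.
\]
This class is nef and big, and
\begin{equation}\label{eq:L}
\xi(L)\leq C_{4}\eta^{-1}(m+1)e^{2\rho m},\qquad
\sum_{i=0}^{k}\omega_{i}\leq\eta(\beta')^{k}L\quad(0\leq k\leq m).
\end{equation}

Apply Proposition \ref{prop:increment} to $\xi$ and $L$. We have $\sum_{k=s}^{m}(e_{k}-e_{k-s})\leq s(e_{m}-e_{0})$. So the number of $k\in[s,m]$ with $e_{k}-e_{k-s}>\delta$ is at most
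\[
\frac{s}{\delta}\log(\xi(L)+2)\leq\frac{\kappa m}{2}+O(\log m),
\]
where the implied constant is independent of $m$. We take $m$ so large that this is less than $\kappa m-s'$. Then there is $k\in I$ such that
\[
k\geq s'\qquad\text{and}\qquad e_{k}-e_{k-s}\leq\delta.
\]

\smallskip
\noindent\emph{Step 4: contradiction.}
Fix such a $k$ and put $j=k-s$. For every $n\in\mathcal N$, the integer $n+k$ is regular in both senses. Hence
\[
a_{k}\geq(\beta')^{k}\geq1,\qquad a_{i}\leq\beta^{-(k-i)}a_{k}\quad(0\leq i\leq j).
\]
The case $i=0$ also gives $1\leq\beta^{-(k-i)}a_{k}$ for all $0\leq i\leq j$. By \eqref{eq:L} and Proposition \ref{prop:increment}(1),
\begin{equation}\label{eq:perturb}
\sum_{i=0}^{k}(\xi'-\xi)(\omega_{i})\leq2\eta a_{k},
\end{equation}
and each term of this sum is non-negative. Together with \eqref{eq:xiomega} and the choice of $s$, we obtain
\[
\xi'(\omega_{k})\leq(2C_{3}+2)a_{k},\qquad\sum_{i=0}^{j}\xi'(\omega_{i})\leq3\eta a_{k}.
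\]
Thus Propositions \ref{prop:canonical} and \ref{prop:increment}(2) give $\zeta_{j}(\gamma_{k})\leq3\eta a_{k}$.

Since $\omega_{k}+\gamma_{k}$ is nef, we have $(\xi'-\xi)(\omega_{k}+\gamma_{k})\geq0$. Using this with \eqref{eq:bad}, \eqref{eq:perturb}, and Proposition \ref{prop:increment}(4), we get
\begin{align*}
\e a_{k}\leq\xi(\gamma_{k})
&\leq\xi'(\gamma_{k})+2\eta a_{k}\\
&\leq\zeta_{j}(\gamma_{k})+\eta\,\xi'(\omega_{k})+2\eta a_{k}
\leq(2C_{3}+7)\eta a_{k}.
\end{align*}
This contradicts the choice of $\eta$. Theorem \ref{thm:general}, and hence Theorem \ref{thm:main}, is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gcd}]
Fix $\beta$ with $\max\{1,\mu(f;Y)\}<\beta<\alpha$, and fix $C\geq1$ with $-h_{K_{X}}\leq Ch_{H}$. Let $\kappa>0$, and take $s$ as in Lemma \ref{lem:regular}. There are $k\geq s$ and a rational number $\mu>\mu_{k}(Y)$ such that
\[
2\mu(C+2)\beta^{-k}\leq\e.
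\]
We apply Theorem \ref{thm:general} with $V=X$, $\phi=\mathrm{id}$, $V'=\Gamma_{f^{k}}$, and with $1$ in place of $\e$.

For (1), take $Y_{1}=\emptyset$, $Y_{2}=p_{k}^{-1}(Y)$, and $c_{2}=1/\mu$. Then \eqref{eq:lc} holds by the definition of $\mu_{k}(Y)$.

For (2), take $Y_{1}=p_{k}^{-1}(Y)$, $Y_{2}=\emptyset$, and $c_{1}=1/(2\mu)$. By assumption, a divisor $E$ with $\ord_{E}Y_{1}>0$ is exceptional over $X$. So $A_{X}(E)\geq2$, and $c_{1}\ord_{E}Y_{1}\leq A_{X}(E)/2\leq A_{X}(E)-1$. Thus \eqref{eq:lc} holds again.

Let $\lambda$ denote $\sum_{v\in S}\lambda_{Y,v}$ in case (1), and $h_{Y}$ in case (2). By functoriality, for almost all $n$ we have
\[
\lambda(x_{n+k})\leq2\mu(C+1)h_{n}+O(1)\leq2\mu(C+2)h_{n}.
\]
If moreover $n+k$ is $(\beta,s)$-regular, this is at most $\e h_{n+k}$. Therefore $\{n\mid\lambda(x_{n})>\e h_{n}\}$ has upper density at most $\kappa$. Since $\kappa$ is arbitrary, the theorem follows.
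\end{proof}

\section{Examples}

The first two examples show the limits of what can hold in positive characteristic.

\begin{example}\label{ex:additive}
Let $K=\F_{p}(t)$ with $p$ odd, and normalize heights so that $h(t)=1$. The polynomial $g(z)=z^{p}+z$ is separable and additive. If $n$ is a power of $p$ and $q=p^{n}$, then $g^{n}(z)=z^{q}+z$. For such $n$,
\[
g^{n}(t)-t=t^{q},\qquad g^{n}(t)-(t+1)=(t-1)^{q}.
\]
Take $D=[t]+[t+1]+[\infty]$ on $\P^{1}$, and let $S$ consist of the places $t=0,1,\infty$. Then
\[
\sum_{v\in S}\lambda_{D,v}(g^{n}(t))+h_{K_{\P^{1}}}(g^{n}(t))=3q-2q+O(1)=h(g^{n}(t))+O(1).
\]
So the exceptional set in Theorem \ref{thm:main} can be infinite, even for a generic orbit.

Now let $f=g\times g$ on $\P^{1}\times\P^{1}$, let $x=(t,t^{2})$, and let $Y=\{x\}$. For $n$ and $q$ as above, $f^{n}(x)=(t+t^{q},t^{2}+t^{2q})$. Thus the closure of the orbit contains the curve $C$ parametrized by $u\mapsto(t+u,t^{2}+u^{2})$.

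Every iterate $f^{k}$ is birational on $C$. Indeed, suppose that $u$ and $u+c$ have the same image and $c\neq0$. Then $g^{k}(c)=g^{k}(2cu+c^{2})=0$, which leaves finitely many pairs $(u,c)$. So the first projection has degree $p^{k}$ on $f^{k}(C)$. These curves are therefore distinct, and the orbit is Zariski dense.

Each $f^{-k}(Y)$ is a reduced finite set, so $\mu(f;Y)\leq1<p=\alpha_{f}(x)$ and Theorem \ref{thm:gcd} applies. However, when $n$ is a power of $p$, the place $t=0$ contributes $q+O(1)$ to $h_{Y}(f^{n}(x))$, while the height of $f^{n}(x)$ is $3q$. So both exceptional sets in Theorem \ref{thm:gcd} can be infinite.
\end{example}

\begin{example}\label{ex:frobenius}
Let $C$ be a smooth projective curve of genus at least two over $\F_{p}$. Let $K=\F_{p}(C)$ and $X=C_{K}$, and let $f$ be the base change of the Frobenius morphism of $C$. The generic point of $C$ defines a point $x\in X(K)$ with infinite orbit and $\alpha_{f}(x)=p$. Since $K_{X}$ is ample, the conclusion of Theorem \ref{thm:main} with $V=X$, $D=0$, and small $\e$ fails for all large $n$. Thus separability is necessary.
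\end{example}

We turn to cases where the theorems apply. In the remaining examples, $K$ is any global field.

\begin{example}
Let $g_{1},g_{2}\in K(z)$ be separable of the same degree $e\geq2$, and let $f=g_{1}\times g_{2}$. Let $Y=\{(b_{1},b_{2})\}$, where $b_{1}$ has infinite backward orbit under $g_{1}$.

By the Riemann--Hurwitz formula, $g_{1}$ has at most two totally ramified points. Hence three consecutive points on a backward orbit of $b_{1}$ cannot all be totally ramified. Otherwise $b_{1}$ would lie in a totally invariant cycle. Now $\mu_{k}(Y)$ is at most the largest ramification index of $g_{1}^{k}$ over $b_{1}$, so
\[
\mu(f;Y)\leq\big(e^{2}(e-1)\big)^{1/3}<e.
\]
If $(a_{1},a_{2})$ has Zariski dense orbit, Theorem \ref{thm:gcd} gives
\[
h_{Y}\big(g_{1}^{n}(a_{1}),g_{2}^{n}(a_{2})\big)\leq\e\,e^{n}
\]
for almost all $n$. This is the bound that Huang \cite{Hu20} derived from Vojta's conjecture in characteristic zero. Since $f$ is polarized, it is outside the range of \cite[Theorem 1.5]{Mat25}.
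\end{example}

\begin{example}
Let $X,f,x$ be as in Theorem \ref{thm:main}, and suppose that $K_{X}$ is pseudo-effective, for instance trivial. For every $\e>0$, we have $h_{K_{X}}\geq-\e h_{H}-O(1)$ on a dense open set. By Remark \ref{rem:mult}, $\mu_{0}(Y)$ is finite for any proper closed subscheme $Y$. So we may apply Theorem \ref{thm:general} with $V'=V=X$ and small coefficients.

It follows that the conclusion of Theorem \ref{thm:gcd}(1) holds for every $Y$, and that of (2) holds for every $Y$ of codimension at least two. No condition on the preimages of $Y$ is needed. In particular, we may take $Y=I_{f}$.
\end{example}

\begin{example}
Let $X,f,x$ be as in Theorem \ref{thm:main}. Let $D$ be a simple normal crossing divisor on $X$ with $K_{X}+D$ big, such as a smooth hypersurface of degree at least $N+2$ in $\P^{N}$. On a set of $(D,S)$-integral points we have $\sum_{v\in S}\lambda_{D,v}=h_{D}+O(1)$. By Theorem \ref{thm:main} and \eqref{eq:wdml}, the times at which the orbit visits such a set have density zero.
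\end{example}

\begin{question}
Let $K$ have characteristic $p>0$.
\begin{itemize}
\item For fixed $\e$, is the number of exceptional $n\leq t$ in Theorem \ref{thm:main} bounded by a power of $\log t$?
\item Does the conclusion of Theorem \ref{thm:main} hold for every Zariski dense orbit of a separable map, with no assumption on $\alpha_{f}(x)$?
\end{itemize}
\end{question}

\begin{thebibliography}{99}

\bibitem{BGT15} J.~P. Bell, D.~Ghioca, and T.~J. Tucker, \emph{The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. 53 (2015); arXiv:1401.6659.

\bibitem{BH22} I.~Ben Yaacov and E.~Hrushovski, \emph{Globally valued function fields: existential closure}, arXiv:2212.07269.

\bibitem{BFJ09} S.~Boucksom, C.~Favre, and M.~Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009).

\bibitem{BCZ03} Y.~Bugeaud, P.~Corvaja, and U.~Zannier, \emph{An upper bound for the G.C.D. of $a^{n}-1$ and $b^{n}-1$}, Math. Z. 243 (2003).

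\bibitem{Da20} N.-B. Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. Lond. Math. Soc. 121 (2020).

\bibitem{Hu20} K.~Huang, \emph{Generalized greatest common divisors for orbits under rational functions}, Monatsh. Math. 191 (2020).

\bibitem{HX26} K.~Huang and J.~Xie, \emph{Integral points on the orbits for endomorphisms of projective spaces}, arXiv:2612.23912.

\bibitem{HS06} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\bibitem{KS16} S.~Kawaguchi and J.~H. Silverman, \emph{On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine Angew. Math. 713 (2016).

\bibitem{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{LX19} B.~Lehmann and J.~Xiao, \emph{Positivity functions for curves on algebraic varieties}, Algebra Number Theory 13 (2019).

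\bibitem{Lev26} A.~Levin, \emph{A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences}, arXiv:2612.27652.

\bibitem{LS81} J.~Lipman and A.~Sathaye, \emph{Jacobian ideals and a theorem of Brian\c{c}on--Skoda}, Michigan Math. J. 28 (1981).

\bibitem{Mah49} K.~Mahler, \emph{On a theorem of Liouville in fields of positive characteristic}, Canad. J. Math. 1 (1949).

\bibitem{Mat20} Y.~Matsuzawa, \emph{Vojta's conjecture, heights associated with subschemes, and primitive prime divisors in arithmetic dynamics}, arXiv:2012.04693.

\bibitem{Mat23} Y.~Matsuzawa, \emph{Growth of local height functions along orbits of self-morphisms on projective varieties}, Int. Math. Res. Not. (2023), no.~4, 3533--3575.

\bibitem{Mat24} Y.~Matsuzawa, \emph{Existence of arithmetic degrees for generic orbits and dynamical Lang--Siegel problem}, arXiv:2407.03097.

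\bibitem{Mat25} Y.~Matsuzawa, \emph{Growth of generalized greatest common divisors along orbits of self-rational maps on projective varieties}, arXiv:2507.05027.

\bibitem{Sil87} J.~H. Silverman, \emph{Arithmetic distance functions and height functions in Diophantine geometry}, Math. Ann. 279 (1987), 193--216.

\bibitem{Sil04} J.~H. Silverman, \emph{Common divisors of $a^{n}-1$ and $b^{n}-1$ over function fields}, New York J. Math. 10 (2004).

\bibitem{Tak07} Satoshi Takagi, \emph{Fujita's approximation theorem in positive characteristics}, J. Math. Kyoto Univ. 47 (2007).

\bibitem{TW04} Shunsuke Takagi and K.-i. Watanabe, \emph{On F-pure thresholds}, J. Algebra 282 (2004).

\bibitem{Tao16} T.~Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi 4 (2016).

\bibitem{Voj87} P.~Vojta, \emph{Diophantine approximations and value distribution theory}, Lecture Notes in Math. 1239, Springer, 1987.

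\bibitem{Xie23} J.~Xie, \emph{Around the dynamical Mordell--Lang conjecture}, arXiv:2307.05885.

\bibitem{Yas15} Y.~Yasufuku, \emph{Integral points and relative sizes of coordinates of orbits in $\P^{N}$}, Math. Z. 279 (2015), 1121--1141.

\end{thebibliography}

\end{document}
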